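\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Av}{\mathbb E}

\title{Flexibility, graphs and the Mattila--Sj\"olin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The distance set of a graph $G$ in a compact set $E\subset\R^d$ consists of the edge-length vectors of the frameworks of $G$ with vertices in $E$. Chatzikonstantinou, Iosevich, Mkrtchyan and Pakianathan proved that it has positive measure whenever $\dim E$ is close enough to $d$. We determine, for every $d\ge2$, the graphs for which such a hypothesis forces the distance set to have nonempty interior. They are the graphs having a regular framework whose flexes preserve no linear equation. For all other graphs the conclusion fails for a set of full dimension. In the plane the answer is combinatorial: every $j\ge3$ vertices must span at most $2j-4$ edges. The proof uses rigidity theory, commutative algebra and a multilinear smoothing inequality.
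\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Falconer \cite{Fal85} proved that a compact set $E\subset\R^d$, $d\ge2$, of Hausdorff dimension greater than $\frac{d+1}2$ determines a set of distances of positive length. A proof that the conjectured threshold $\frac d2$ suffices was recently released by OpenAI \cite{OAI}; see also \cite{BIY,ILLLR}. Mattila and Sj\"olin \cite{MS} showed that above $\frac{d+1}2$ the distance set contains an interval, so that every distance in some range occurs.

Both questions make sense when the pair of points is replaced by a framework of a finite graph. For positive measure, Chatzikonstantinou, Iosevich, Mkrtchyan and Pakianathan \cite{CIMP} proved that every graph has a threshold below $d$; see \cite{BFOPR} for later thresholds. The corresponding statement about interiors is false. There are planar sets of full dimension which avoid any given countable family of shapes of triangles \cite{Fal92,Mag}, and more generally sets of full dimension in $\R^d$ which avoid countably many linear equations \cite{Mat,Yav}. Positive results on interiors or on prescribed edge lengths have been found for particular families. These include chains and trees \cite{BIT,IT}, necklaces in high dimensions \cite{GIP}, even cycles in Ahlfors--David regular sets \cite{McD}, simplices with at most $d$ vertices \cite{IM,PR1,PR2,GIT}, and graphs built by attaching vertices along at most $d-1$ edges \cite{IM}.

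In this paper we decide which graphs satisfy a Mattila--Sj\"olin theorem. We show that linear equations are the only obstruction (Theorem \ref{main}). In the plane we show that this obstruction arises only from a rigid subgraph with at least three vertices, so it can be detected by counting edges (Theorem \ref{plane}). Thus square grids, the cube and all other triangle-free planar graphs have an open set of distances in every planar set of large enough dimension. In higher dimensions, the rank of the rigidity matrix settles the question for a given graph in all dimensions but one (Theorem \ref{higher}).

A graph covered by these theorems may have arbitrarily many vertices, all of degree greater than $d$, and a single internal degree of freedom. Its vertices cannot be integrated out one at a time. We move the whole framework along one algebraic flex and prove a smoothing inequality for the resulting curve. Inequalities of this kind originate with Bourgain \cite{Bou}. They have been proved for three or four functions \cite{CDR,Chr,HL} and for certain polynomial curves \cite{KMPW,KMPWW}, but those results do not cover the curves traced by linkages. Our reduction to a sublevel set estimate follows Christ, Durcik and Roos \cite{CDR,Chr}, with dual functions used as in Peluse's work \cite{Pel}. The sublevel set estimate uses the Balog--Szemer\'edi--Gowers argument \cite{Gow,TV} and the idea of concatenation from \cite{TZ}. The choice of a measure on $E$ follows Kuca, Orponen and Sahlsten \cite{KOS}. The planar criterion combines an irreducibility theorem of Lubbes, Makhul, Schicho and Warren \cite{LMSW} with a degeneration to collinear frameworks.

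\section{Definitions and statements of results}

Throughout, $d\ge2$ and $G$ is a simple graph with vertices $0,\dots,k$ and $m\ge1$ edges. We write $\dim$ for Hausdorff dimension, $A\lesssim B$ for $A\le CB$, $\Av$ for an average, and $e(t)=e^{2\pi it}$. The next two definitions are adapted from \cite{CIMP}.

\begin{definition}
A \emph{framework} is a pair $(G,\bm x)$ with $\bm x=(x^0,\dots,x^k)\in\R^{d(k+1)}$. Put
\[
f_G(\bm x)=(|x^i-x^j|)_{ij\in G},\qquad F_G(\bm x)=(|x^i-x^j|^2)_{ij\in G}.
\]
The \emph{distance set} of $G$ in $E$ is $\Delta(G,E)=f_G(E^{k+1})\subset\R^m$. We write $\Delta^*(G,E)$ for the subset obtained from tuples of distinct points.
\end{definition}

\begin{definition}
The tuple $\bm x$ is \emph{regular} if the rank of $DF_G$ is maximal at $\bm x$. The graph is \emph{independent in $\R^d$} if this maximal rank is $m$.
\end{definition}

Near a regular tuple $\bm x$, the set $\{\bm y:F_G(\bm y)=F_G(\bm x)\}$ is a real analytic manifold. We denote its germ by $Z_{\bm x}$. It consists of the small flexes of the framework, rigid motions included.

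\begin{definition}
The framework $(G,\bm x)$ is \emph{free} if $\bm x$ is regular and $Z_{\bm x}$ lies in no affine hyperplane of $\R^{d(k+1)}$. The graph $G$ is \emph{free in $\R^d$} if it has a free framework.
\end{definition}

\subsection{Statements of results}

\begin{theorem}\label{main}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $G$ is free in $\R^d$, there is $s<d$ such that $\Delta^*(G,E)$ has nonempty interior in $\R^m$ for every compact $E\subset\R^d$ with $\dim E>s$. In fact it contains a dilate of a nonempty open set which does not depend on $E$.
\item[(ii)] There is a compact $E\subset\R^d$ with $\dim E=d$ such that, for every graph $G$ which is not free in $\R^d$, the set $\Delta^*(G,E)$ omits a dense subset of $\Delta(G,\R^d)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{plane}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is $s<2$ such that $\Delta(G,E)$ has nonempty interior for every compact $E\subset\R^2$ with $\dim E>s$.
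\item[(b)] $\Delta(G,E)$ has nonempty interior for every compact $E\subset\R^2$ with $\dim E=2$.
\item[(c)] Every set of $j\ge3$ vertices of $G$ spans at most $2j-4$ edges.
\item[(d)] $G$ is free in $\R^2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{higher}
Let $d\ge3$. A regular framework $(G,\bm x)$ fails to be free if and only if there are real numbers $c_i$, not all zero, with $\sum c_i=0$ and $\sum c_iy^i=0$ for all $\bm y\in Z_{\bm x}$. Moreover,
\[
\text{independent in }\R^{d-1}\ \Longrightarrow\ \text{free in }\R^d\ \Longrightarrow\ \text{independent in }\R^d.
\]
\end{theorem}

We can also prescribe the ratios of the edge lengths.

\begin{theorem}\label{ratios}
Let $(G,\bm x)$ be free. There is $s<d$ such that, for every compact $E\subset\R^d$ with $\dim E>s$, we have $\lambda f_G(\bm x)\in\Delta^*(G,E)$ for all $\lambda$ in a nonempty open interval. This applies to the equilateral $n$-cycle in the plane for every $n\ge5$.
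\end{theorem}

\begin{remark}
The last assertion fails for $n=3,4$, because sets of full dimension can avoid equilateral triangles and parallelograms \cite{Fal92,Mag}.
\end{remark}

\begin{remark}
Our thresholds come from an argument by contradiction, and we do not compute them. They must depend on $G$. The lattice construction in \cite[Section 5]{CIMP} shows that in the plane $s\ge m/k$, and this tends to $2$ for the free graphs $K_{2,n}$.
\end{remark}

\section{Open sets of graph distances}

\subsection{Introduction}
We shall look for frameworks in $E$ among the translates of a single flex.

\begin{definition}
Let $I$ be an open interval and $T$ an open ball. A real analytic map $\gamma=(\gamma_0,\dots,\gamma_k):I\times T\to\R^{d(k+1)}$ is \emph{admissible} if, for every $\tau\in T$, the coordinates of $\gamma(\cdot,\tau)$ are algebraic functions and the curve $\gamma(\cdot,\tau)$ lies in no affine hyperplane.
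\end{definition}

\begin{lemma}\label{curves}
Let $(G,\bm x)$ be free. Then $G$ is independent and all nearby frameworks are free. There is an admissible $\gamma$, with $F_G(\bm x)\in T\subset\R^m$, such that $F_G(\gamma(u,\tau))=\tau$ and the points $\gamma_i(u,\tau)$ are distinct.
\end{lemma}

This is proved in Section \ref{geometry}. We usually suppress $\tau$, and a prime denotes $\partial/\partial u$. For $z=(x,u)\in\R^d\times I$ put
\[
\pi_iz=x+\gamma_i(u),\qquad \Lambda(f_0,\dots,f_k)=\int\psi(z)\prod_{i=0}^kf_i(\pi_iz)\,dz .
\]

\begin{theorem}\label{smoothing}
Let $\gamma$ be admissible. There is an open ball $T_0$, with closure in $T$, such that for every compact $K\subset\R^d\times I$ there are $C,\sigma>0$ with the following property. If $\tau\in T_0$, $\psi$ is supported in $K$, $N\ge1$, and some $\widehat{f_i}$ vanishes on $B(0,N)$, then
\[
|\Lambda(f_0,\dots,f_k)|\le CN^{-\sigma}\|\psi\|_{C^1}\prod_i\|f_i\|_\infty .
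\]
\end{theorem}

Fix a radial Schwartz function $\phi$ with $1_{B(0,1)}\le\widehat\phi\le1_{B(0,2)}$, and let $\phi_N=N^d\phi(N\cdot)$.

\subsection{Examples}
By Euler's formula, a planar graph satisfies condition (c) of Theorem \ref{plane} exactly when it has no triangle. Every planar graph is independent in $\R^3$ \cite{Glu}, and hence free in $\R^d$ for $d\ge4$.

A graph with at least three vertices which is minimally rigid in the plane is not free there. In a suitable set of full dimension, its distance set has positive measure by \cite{CIMP} and has empty interior. The same graph is free in $\R^3$. For $d\ge3$ the simplex $K_{d+1}$ is free in $\R^d$, since its vertices can be chosen affinely independent.

The graph $K_{4,5}$ shows that rigid subgraphs are not the only obstruction in $\R^3$. Any $j\ge5$ of its vertices span at most $3j-7$ edges, which is too few for rigidity. Call its vertices $a^0,\dots,a^3$ and $b^0,\dots,b^4$. The numbers $(a^i-a^0)\cdot(b^j-b^0)$ are determined by the edge lengths. When the $a^i$ are affinely independent, every flex therefore preserves the affine dependences of the $b^j$. Since freeness is an open condition, $K_{4,5}$ is not free in $\R^3$.

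\subsection{The proof of the dimensional threshold}

\begin{proposition}\label{patterns}
Let $\gamma$ be admissible. There are $s<d$ and an open ball $T_0\subset T$ with the following property. For every compact $E\subset\R^d$ with $\dim E>s$ there is $\lambda>0$ such that, for every $\tau\in T_0$, some $x$ and $u$ satisfy $x+\lambda\gamma_i(u,\tau)\in E$ for all $i$.
\end{proposition}

Theorem \ref{main}(i) follows by taking $\gamma$ from Lemma \ref{curves}. The first assertion of Theorem \ref{ratios} follows by using the family $(u,\tau)\mapsto\tau\gamma(u,F_G(\bm x))$ with $1<\tau<2$.

\begin{proof}
After shrinking $I$ and $T$ and dilating $\gamma$, we may assume that $|\gamma_i|\le\frac1{10}$. Fix a smooth $\psi\ge0$ of integral $1$, with compact support in $[0.4,0.6]^d\times I$. Take $T_0$ and $\sigma$ from Theorem \ref{smoothing}. We shall choose integers $n_0$ and $J$, and then $s$.

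Let $\mathcal H(A)$ be the infimum of $\sum\ell(Q)^s$ over covers of $A$ by dyadic cubes, where $\ell(Q)$ is the side length. If $\dim E>s$, then $0<\mathcal H(E)<\infty$. For every $\epsilon>0$ some dyadic cube satisfies $\mathcal H(E\cap Q)\ge(1-\epsilon)\ell(Q)^s$, since otherwise $\mathcal H(E)\le(1-\epsilon)\mathcal H(E)$. Rescale so that this is the unit cube. Every dyadic subcube $Q$ of side $2^{-J}$ then satisfies
\[
\mathcal H(E\cap Q)\ge1-\epsilon-(2^{Jd}-1)2^{-Js}\ge\tfrac122^{-Js},
\]
provided $\epsilon$ and $d-s$ are small in terms of $J$. Frostman's lemma gives a measure of mass $2^{-Jd}$ on each $E\cap\overline Q$ such that their sum $\mu$ satisfies $\mu(B(x,\rho))\le C_d\rho^s$.

Put $\mu_n=\mu*\phi_{2^n}$ and $\Lambda_n=\Lambda(\mu_n,\dots,\mu_n)$. Then $\|\mu_n\|_\infty\lesssim2^{n(d-s)}$. If $(k+1)(d-s)\le\sigma/2$, Theorem \ref{smoothing} gives
\[
|\Lambda_{n+1}-\Lambda_n|\lesssim2^{-n\sigma/2},
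\]
uniformly in $J$, $s$ and $\tau\in T_0$. On $[0.3,0.7]^d$ we have $\mu_{n_0}=1+O(2^{-n_0}+2^{n_0-J})$ for $J\ge n_0$. Taking $n_0$ and then $J$ large, we get $\Lambda_n\ge\frac12$ for all $n\ge n_0$.

Suppose that no $z\in\operatorname{supp}\psi$ has all $\pi_iz$ in $E$. By compactness, $\max_i\operatorname{dist}(\pi_iz,E)$ is bounded below on $\operatorname{supp}\psi$. The rapid decay of $\phi$ then gives $\Lambda_n\to0$, a contradiction.
\end{proof}

\subsection{The smoothing inequality}\label{secsmooth}
Here and in Section \ref{secsub} we consider a sequence $R\to\infty$, on which $\tau$ and all functions and sets may depend. Limits are taken along a fixed nonprincipal ultrafilter. A number is \emph{substantial} if its modulus is at least $R^{-o(1)}$. A subset of a bounded region is substantial if its measure is.

Estimates are understood to be uniform in any auxiliary variables. This is the same as asking that they hold for every choice of those variables as functions of $R$, since one can make a nearly worst choice for each $R$. Hence every statement proved for arbitrary sequences holds uniformly.

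We use the following standard fact. Let $g$ range over a family of nonzero analytic functions on a compact interval, and suppose the family is compact in $C^\infty$. The orders of vanishing are then bounded, so
\begin{equation}\label{vdc}
|\{u:|g(u)|\le\epsilon\}|\lesssim\epsilon^\kappa\qquad\text{for some }\kappa>0.
\end{equation}
This applies to $g=\zeta\cdot(\gamma_i'-\gamma_j')$ with $|\zeta|=1$, $i\ne j$, and $\tau$ in a compact set.

\begin{theorem}\label{sublevel}
Let $\gamma$ be admissible and $k\ge1$. There is an open ball $T_0$, with closure in $T$, for which the following holds. Fix $\beta>0$ and a compact $K\subset\R^d\times I$. Let $\tau\in T_0$, and let $\xi_i:\R^d\to B(0,R)$ be constant on the cubes of a grid of side at least $1/R$. Then there is no substantial set of $z=(x,u)\in K$ on which
\[
\Big|\sum_i\xi_i(\pi_iz)\Big|+\Big|\sum_i\xi_i(\pi_iz)\cdot\gamma_i'(u)\Big|\lesssim1,\qquad \max_i|\xi_i(\pi_iz)|\ge R^\beta .
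\]
\end{theorem}

This is proved in Section \ref{secsub}. We now deduce Theorem \ref{smoothing}.

\begin{proof}
Choose $T_0$ so that Theorem \ref{sublevel} holds for every subcollection of at least two of the $\gamma_i$. We induct on $k$. For $k=0$ we may take $\sigma=1$, because convolution in $x$ with $\phi_{N/4}$ annihilates $f_0$ and changes $\psi$ by $O(N^{-1}\|\psi\|_{C^1})$ in $L^1$.

Let $k\ge1$. Let $\sigma\le1$ be an exponent valid for all proper subcollections, and put $\eta=\sigma/10$. By telescoping the numbers $\Lambda(f_0*\phi_{2^n},\dots,f_k*\phi_{2^n})$, it suffices to gain a power of $R$ when all $\widehat{f_i}$ are supported in $|\xi|\le4R$ and one of them, $\widehat{f_{i_0}}$, is supported in $|\xi|\ge R$. If this is impossible, there is a sequence of such data with $\|\psi\|_{C^1}\le1$ and $\|f_i\|_\infty\le1$ for which $\Lambda(f_0,\dots,f_k)$ is substantial.

Tile $\R^d$ by cubes $Q$ of side $R^{-2/3}$. Call a function a \emph{wave} if on each $Q$ it equals $e(\xi_Q\cdot x)a_Q(x)$, with $|a_Q|\lesssim1$ and $|\nabla a_Q|\lesssim R^{1-\eta/2}$.

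\smallskip\noindent\emph{Step 1. If $|f_i|\lesssim1$, $|\nabla f_i|\lesssim R$ and $\Lambda(f_0,\dots,f_k)$ is substantial, then each $f_j$ has substantial inner product with a wave.}

By symmetry we may assume $j\ne0$. Put $\ell=R^{\eta-1}$ and $c_i=\gamma_i'-\gamma_0'$. For $|t|\le\ell$, the measure-preserving map
\[
(x,u)\mapsto(x+\gamma_0(u)-\gamma_0(u+t),\,u+t)
\]
fixes $\pi_0$ and moves $\pi_i$ by $tc_i(u)+O(\ell^2)$. Averaging over $t$ and applying Cauchy--Schwarz, we see that
\[
\Av_{|t|,|t'|\le\ell}\int|\psi(z)|^2\prod_{i\ge1}f_i(\pi_iz+tc_i(u))\,\overline{f_i(\pi_iz+t'c_i(u))}\,dz
\]
is substantial. Insert $1=\int R^{2\eta}\chi(R^{2\eta}(u-u_0))\,du_0$, where $\chi$ is a bump function. We may then replace $c_i(u)$ by $c_i(u_0)$, with error $O(R^{-\eta})$. Apply the inductive hypothesis to the functions
\[
g_i=f_i(\cdot+tc_i(u_0))\,\overline{f_i(\cdot+t'c_i(u_0))},\qquad i\ge1 .
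\]
It allows us to replace $g_j$ by $g_j*\phi_{\sqrt R}$, with error $O(R^{4\eta-\sigma/2})=O(R^{-\eta})$. This convolution changes by $O(R^{-1/6})$ when $g_j$ is replaced by its averages over the cubes $Q$. Thus $\Av_{u_0,t,t',Q}|\Av_{x\in Q}\,g_j(x)|^2$ is substantial, where $Q$ ranges over a bounded region.

The measure $d\nu_Q=|Q|^{-1}|\widehat{f_j1_Q}(\xi)|^2d\xi$ has bounded mass, and
\[
\Av_{x\in Q}\,g_j(x)=\int e\big((t-t')c_j(u_0)\cdot\xi\big)\,d\nu_Q(\xi)+O(\ell R^{2/3}).
\]
Hence
\[
\Av_Q\iint\Av_{u_0}\big|\Av_t\,e\big(tc_j(u_0)\cdot(\xi-\xi')\big)\big|^2\,d\nu_Q(\xi)\,d\nu_Q(\xi')
\]
is substantial. By \eqref{vdc}, pairs with $|\xi-\xi'|>R^{1-\eta/2}$ contribute at most a negative power of $R$. So there are $\xi_Q$ for which $\Av_Q\,\nu_Q(B(\xi_Q,R^{1-\eta/2}))$ is substantial. By Plancherel's theorem, the required wave is
\[
\sum_Q1_Q\cdot\big[(f_j1_Q)*\big(e(\xi_Q\,\cdot)\,\phi_{R^{1-\eta/2}}\big)\big].
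\]

\smallskip\noindent\emph{Step 2. Replacing the functions by waves.}
Let $P_j$ be the Fourier multiplier with symbol $\chi_j(\xi/R)$. Here $\chi_j\in C_c^\infty$ is real and even, $P_jf_j=f_j$, and $\chi_{i_0}$ vanishes near $0$. Write $\Lambda=\int f_jH$, where $H$ depends on the other functions, is bounded and has bounded support. Since $\int f_jP_jH$ is substantial, so is $\|P_jH\|_2^2=\int H\,P_j^2\overline H$. Step 1, with $P_j^2\overline H$ in place of $f_j$, gives a wave $g_j$ for which $\int H\,P_j^2g_j$ is substantial. Doing this for each $j$ in turn, we find that $\Lambda(P_0^2g_0,\dots,P_k^2g_k)$ is substantial.

At points of $Q$ farther than $R^{-3/4}$ from its boundary,
\[
P_j^2g_j=\chi_j(\xi_Q/R)^2g_j+O(R^{-\eta/2}).
\]
Absorb the factors $\chi_j^2$ into the amplitudes. We obtain waves $g_j$ for which $\Lambda(g_0,\dots,g_k)$ is substantial, and whose frequencies $\xi_j(x)$ satisfy $|\xi_j|\lesssim R$ and $|\xi_{i_0}|\gtrsim R$.

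\smallskip\noindent\emph{Step 3. The phase is stationary.}
Cut $K$ into boxes of side $R^{\eta/4-1}$. Discard those boxes whose image under some $\pi_i$ meets two of the cubes $Q$. Their total measure is at most a negative power of $R$. On each remaining box, up to errors $O(R^{-\eta/4})$, the amplitudes are constant and the phase $\sum\xi_i\cdot\pi_iz$ is affine. If its gradient exceeds $R^{1-\eta/8}$ somewhere in the box, the average of the integrand over the box is $O(R^{-\eta/8})$. The gradient is therefore at most $R^{1-\eta/8}$ on a substantial set. The functions $R^{\eta/8-1}\xi_i$ now contradict Theorem \ref{sublevel}.
\end{proof}

\section{Geometric results}\label{geometry}

\subsection{Free frameworks}

\begin{proof}[Proof of Lemma \ref{curves}]
By the constant rank theorem, $F_G$ maps a neighborhood of $\bm x$ onto a manifold. Suppose $G$ is not independent, and let $\omega\ne0$ be normal to this manifold at $F_G(\bm x)$. Then $\omega^{T}DF_G(\bm y)=0$ on $Z_{\bm x}$. That is, $\sum_j\omega_{ij}(y^i-y^j)=0$ for each $i$. One of these equations is nontrivial, which contradicts freeness.

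So $G$ is independent, and we can complete $F_G$ by linear functions to a local coordinate system. The inverse map $\Psi(\tau,y)$ is analytic and algebraic on a product of balls. Put $\tau_0=F_G(\bm x)$. By freeness there are finitely many points $y_a$ such that the $\Psi(\tau_0,y_a)$ affinely span $\R^{d(k+1)}$. This persists when $\tau_0$ and the $y_a$ are perturbed, so by analyticity all nearby frameworks are free.

By the Weierstrass theorem, there is a polynomial path $y(u)$ in the ball which passes close to every $y_a$. Then $\gamma(u,\tau)=\Psi(\tau,y(u))$ is admissible for $\tau$ near $\tau_0$, and it remains so on any subinterval. In particular $\gamma_i(\cdot,\tau_0)\not\equiv\gamma_j(\cdot,\tau_0)$ for $i\ne j$. Shrinking $I$ and $T$ makes the points distinct.
\end{proof}

Suppose that $\sum\xi_i\cdot y^i=b$ on $Z_{\bm x}$. Translations give $\sum\xi_i=0$. Rotations and analytic continuation give $\sum\xi_i\cdot gy^i=b$ for all $g\in SO(d)$. Averaging over $g$, we conclude that
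\begin{equation}\label{homog}
b=0,\qquad\sum_i\xi_i\cdot gy^i=0\quad\text{for all }g\in SO(d),\ \bm y\in Z_{\bm x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{higher}]
For $d\ge3$ the group $SO(d)$ spans the space of $d\times d$ matrices. So \eqref{homog} gives $\sum\xi_i\otimes y^i=0$, and a suitable coordinate of the $\xi_i$ provides the $c_i$. The converse is clear.

If $G$ is independent in $\R^{d-1}$, choose $\bm x$ in $\R^{d-1}\times\{0\}$ at which $DF_G$ has rank $m$. This tuple is regular in $\R^d$. Giving any one vertex the velocity $e_d$ defines a vector in $\ker DF_G(\bm x)$, which is the tangent space of $Z_{\bm x}$. This forces every $c_i$ to vanish, so $(G,\bm x)$ is free. The last implication is part of Lemma \ref{curves}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ratios}]
We show that the regular $n$-gon is free for $n\ge5$. It is a regular framework because it is not collinear. Modulo translations, its flexes are given by edge vectors $a_j\in\C$ with $|a_j|=1$ and $\sum a_j=0$. These form a manifold of dimension $n-2$.

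By \eqref{homog}, a linear equation on the flexes yields $\sum c_ja_j=0$, with fixed $c_j\in\C$ which are not all equal. Differentiating, we get $\sum c_ja_j\theta_j=0$ for all real $\theta$ with $\sum a_j\theta_j=0$. Hence $c_j=\alpha+\beta\,\overline{a_j}^{\,2}$ for some $\alpha$ and some $\beta\ne0$, depending on $a$. So the configuration $(\overline{a_j}^{\,2})$ is fixed up to similarity. It contains three distinct points of the unit circle, so it is fixed up to rotation. This contradicts $n-2>1$.
\end{proof}

\subsection{Frameworks in the plane}
A graph is \emph{sparse} if every $j\ge2$ vertices span at most $2j-3$ edges. A sparse graph with $n\ge2$ vertices and $2n-3$ edges is a \emph{Laman graph}. We use the following classical facts \cite{Lam,GSS}. The sparse graphs are the graphs independent in $\R^2$, and each is contained in a Laman graph on the same vertices. Every Laman graph other than $K_2$ arises from a smaller one by one of two Henneberg moves:
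\begin{enumerate}
\item[(I)] join a new vertex $v$ to two vertices $a,b$;
\item[(II)] delete an edge $ab$, and join a new vertex $v$ to $a$, $b$ and a third vertex $c$.
\end{enumerate}

The next statement is the case of \cite[Theorem 1]{LMSW} in which all maximal tight subgraphs are edges or vertices.

\begin{theorem}[Lubbes, Makhul, Schicho and Warren]\label{irred}
If every $j\ge3$ vertices of $G$ span at most $2j-4$ edges, then $F_G^{-1}(t)\subset\C^{2(k+1)}$ is irreducible for all $t$ outside a proper subvariety of $\C^m$.
\end{theorem}

We must show that these fibers lie in no hyperplane. To do so we study $F_G$ near a collinear framework. For a vector $p$ indexed by the vertices, write $p_{ij}=p_i-p_j$. If $x^i=(p_i+\frac12\epsilon^2r_i,\ \epsilon q_i)$, then
\begin{equation}\label{degen}
F_G(\bm x)=(p_{ij}^2)_{ij\in G}+\epsilon^2\Theta(q,r)+O(\epsilon^4),\qquad\Theta(q,r)=(q_{ij}^2+p_{ij}r_{ij})_{ij\in G}.
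\end{equation}
Give $q$ weight $1$ and $r$ weight $2$, so that $\Theta$ is homogeneous of weight $2$.

Equip $\C^3$ with the nondegenerate quadratic form $q^2+pr$. Call two points \emph{null separated} if the form vanishes on their difference. Thus $\Theta=0$ says that adjacent points $(p_i,q_i,r_i)$ are null separated. The form is preserved by the maps
\[
(p,q,r)\mapsto(p,\ q+\lambda p,\ r-2\lambda q-\lambda^2p).
\]
When $p_0\ne p_1$, these maps and translations bring any $(q,r)$ into the space
\[
W=\{(q,r):q_0=q_1=r_0=0\},\qquad\dim W=2(k+1)-3 .
\]

\begin{lemma}\label{null}
Let $G$ be a Laman graph. There is $p\in\C^{k+1}$, with distinct entries, such that $\Theta(q,r)=0$ only when all the points $(p_i,q_i,r_i)$ lie on one null line. Equivalently, the origin is the only zero of $\Theta$ in $W$.
\end{lemma}

\begin{proof}
We use two facts about distinct points $a,b,c\in\C^3$.

If $a$ and $b$ are null separated, any point null separated from both lies on the line $ab$. This is because totally isotropic subspaces have dimension at most one.

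If $a$ and $b$ are not null separated, only finitely many points are null separated from $a$, $b$ and $c$. Indeed, the points null separated from $a$ and $b$ form a smooth conic in the bisector plane of $a$ and $b$. The third condition cuts this conic with the bisector plane of $a$ and $c$, which is a different plane.

The lemma is clear for $K_2$. Let $G$ arise from $H$ by a Henneberg move, and label the vertices so that $0$ and $1$ belong to $H$. Keep the $p_i$ which work for $H$. A zero of $\Theta$ in $W$ which vanishes on $H$ also vanishes at $v$, by the first fact. This settles move (I), with any new value of $p_v$.

For move (II), consider the normalized solutions of the equations of $H-ab$. They form a weighted cone which meets the hypersurface $\Theta_{ab}=0$ only at the origin. So this cone has dimension at most one. It consists of the origin and finitely many orbits of the scaling $(q,r)\mapsto(\lambda q,\lambda^2r)$. On each such orbit $a$ and $b$ are not null separated. By the second fact, a representative of the orbit extends to $v$ in only finitely many ways. Scaling does not change first coordinates, so only finitely many values of $p_v$ allow a nonzero solution to extend. Choose $p_v$ different from these values and from the other $p_i$.
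\end{proof}

\begin{proposition}\label{nodep}
Let $G$ be sparse. Then $1$ and the $2(k+1)$ coordinates of $\bm x$ are linearly independent over the polynomial ring $\C[F_G]$.
\end{proposition}

\begin{proof}
We may assume that $G$ is a Laman graph. The map $F_G$ is invariant under the reflections in the two axes and under their interchange. So it suffices to exclude an identity
\[
\sum_ib_i(F_G(\bm x))\,x_2^i=0
\]
with polynomials $b_i$ which are not all zero. Translation gives $\sum b_i=0$, so $b=(b_1,\dots,b_k)\ne0$.

Take $p$ from Lemma \ref{null}. Let $\beta\ne0$ be the lowest homogeneous part of the Taylor expansion of $b$ at the point $(p_{ij}^2)$. Substitute \eqref{degen} with $q_0=0$. The lowest power of $\epsilon$ gives
\begin{equation}\label{lowest}
\sum_{i\ge1}\beta_i(\Theta(q,r))\,q_i=0 .
\end{equation}
By Lemma \ref{null}, the $m=\dim W$ components of $\Theta$ form a homogeneous system of parameters of $\C[W]$. They are therefore algebraically independent. Since $\C[W]$ is Cohen--Macaulay, it is a free $\C[\Theta]$-module, and any homogeneous basis of $\C[W]/(\Theta)$ lifts to a basis of this module. The elements $q_2,\dots,q_k$ are independent in the quotient, because $\Theta$ has weight $2$. Restricting \eqref{lowest} to $W$ thus gives $\beta_2=\dots=\beta_k=0$. Then \eqref{lowest} gives $\beta_1=0$, a contradiction.
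\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
Theorem \ref{main}(i) gives (d)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. We prove (b)$\Rightarrow$(c) in Section \ref{secneg}. Assume (c).

Take a real tuple $\bm x$ whose coordinates are algebraically independent over $\Q$. Since $G$ is sparse, $DF_G(\bm x)$ has rank $m$, and the coordinates of $t=F_G(\bm x)$ are also algebraically independent. Such vectors $t$ form a single Zariski dense orbit of $\operatorname{Aut}(\C)$. So the complex fiber $Y=F_G^{-1}(t)$ is irreducible, by Theorem \ref{irred}. As $\bm x$ is a smooth real point of $Y$, the germ $Z_{\bm x}$ is Zariski dense in $Y$.

If $(G,\bm x)$ is not free, some nonzero affine function therefore vanishes on $Y$. The space of such functions is stable under $\operatorname{Aut}(\C/\Q(t))$, so its reduced echelon basis has coefficients in $\Q(t)$. Clear the denominators in one basis element and evaluate it at $\bm x$. By algebraic independence the resulting equation is a polynomial identity. This contradicts Proposition \ref{nodep}, and (d) follows.
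\end{proof}

\section{Proof of Theorem \ref{sublevel}}\label{secsub}

If the $\xi_i$ were smooth, we could differentiate their two equations repeatedly and eliminate all the derivatives. For rough $\xi_i$, a failure of differentiability produces a bilinear solution of similar equations. A failure of that solution to be differentiable produces a trilinear one, and so on. Solutions with enough variables vanish by linear algebra. We therefore use downward induction on the number of variables.

We keep the conventions of Section \ref{secsmooth}. Two auxiliary results, Lemmas \ref{bsg} and \ref{elim}, are proved at the end of the section. Let $M$ and $D$ be as in Lemma \ref{elim}. Choose $T_0$ so that $D(\cdot,\tau)\not\equiv0$ for all $\tau\in\overline{T_0}\subset T$. Then \eqref{vdc} applies to $D$.

\subsection{Approximately multiadditive functions}
Let $F$ be a real function of $w\ge0$ vector variables, which we call \emph{slots}. Write $F[h]$ for the function obtained by putting $h$ in the last slot.

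For $w=0$, call $F$ \emph{$t$-small} if $|F|\le R^t$. For $w\ge1$, call $F$ $t$-small if the ball $|h|\le1/t$ can be split into at most $R^t$ classes, so that $F[h]-F[h']$ is $t$-small whenever $h$ and $h'$ are in the same class. We say that $F$ is \emph{null}, and write $F\simeq0$, if it is $t$-small for some $t=o(1)$. A sum of two null functions is null.

A family of functions is \emph{thin} if it splits into $R^{o(1)}$ classes within which all differences are null. Thus, for $w\ge1$, $F$ is null exactly when $\{F[h]\}$ is thin on every bounded set of $h$. For example, $h\mapsto\xi\cdot h$ is null exactly when $|\xi|\le R^{o(1)}$.

\begin{definition}
A \emph{$0$-form} is a real number. For $w\ge1$, $F$ is a \emph{$w$-form} if, as $h$ and $h'$ range over any bounded set, the functions $F[h]$ are $(w-1)$-forms and the family $F[h+h']-F[h]-F[h']$ is thin.
\end{definition}

For a linear map or scalar $A$, let $A_{(l)}F$ be the result of substituting $Ah_l$ for $h_l$. Substitutions in different slots commute, and scalars commute with all substitutions.

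\begin{lemma}\label{forms}
Let $F$ be a $w$-form with $w\ge1$, and let $A,A'$ be bounded linear maps.
\begin{enumerate}
\item[(a)] $A_{(l)}$ preserves forms and null functions.
\item[(b)] $(A+A')_{(l)}F\simeq A_{(l)}F+A'_{(l)}F$.
\item[(c)] If $\{F[h]:h\in S\}$ is thin for some substantial set $S$, then $F\simeq0$.
\item[(d)] If $\det A$ is substantial and $A_{(l)}F\simeq0$, then $F\simeq0$.
\item[(e)] If the $(w+1)$-form $c\mapsto c_{(1)}F$ is null, then $F\simeq0$.
\item[(f)] Let $w\ge2$, let the last slot range over $\R^d$, and suppose that $c_{(w)}F\simeq c_{(1)}F$ for all bounded $c$. Let $a$ be a fixed negative power of $R$. Then there are $(w-1)$-forms $Y^\nu$ such that $a_{(1)}F\simeq\big(h\mapsto\sum_{\nu=1}^d(h^\nu)_{(1)}Y^\nu\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from the definitions when $l=w$, and by induction on $w$ when $l<w$.

For (c), take a maximal disjoint family of translates of $S$. It shows that any bounded set is covered by $R^{o(1)}$ translates of $S-S$. Moreover, $F[x+h-h']$ differs from $F[x]+F[h]-F[h']$ by a thin family.

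Part (d) follows from (c) when $l=w$. When $l<w$, apply induction to $F[h]-F[h']$. In (e), some class contains $c,c'$ with $c-c'$ substantial, so (b) and (d) apply.

In (f) we may assume by (b) that the last slot is scalar. For each $c\in[0,1]$, the family $\{F[ch]-c_{(1)}F[h]:h\in[0,1]\}$ is thin. Hence
\[
F[ch]-F[ch']\simeq c_{(1)}(F[h]-F[h'])
\]
for a substantial set of $(c,h,h')$. Fix $h,h'$, with $b=h-h'$ substantial, so that this holds for a substantial set of $c$. Put $Y=F[h]-F[h']$. By (c), the form $c\mapsto F[bc]-c_{(1)}Y$ is null. Now replace $c$ by $(a/b)c$ and use $a_{(w)}F\simeq a_{(1)}F$.
\end{proof}

\subsection{Relations}
Let $p_i(y,t)=y+t\gamma_i'(u)$ be the differential of $\pi_i$. Write $p_i^*$ for the substitution of $p_i$ in every slot. The letter $\Omega$ always denotes a substantial subset of $K$.

A \emph{field of weight $w$} is a tuple $B=(B_0,\dots,B_k)$ of step functions on $\R^d$ whose values are $w$-forms on $\R^d$. We abbreviate $B_i(\pi_iz)$ to $B_i(z)$. The field is \emph{constant at scale $\rho$} on $\Omega$ if $B_i(z)\simeq B_i(z')$ whenever $z,z'\in\Omega$ and $\pi_iz-\pi_iz'=O(\rho)$.

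\begin{definition}
A field $B$ is a \emph{relation on $\Omega$} if
\begin{equation}\label{rel}
\sum_ip_i^*B_i(z)\simeq0\qquad(z\in\Omega)
\end{equation}
and, for some fixed $C$, on $\Omega$ it is constant at scale $R^{-C}$ and satisfies $(R^{-C})_{(l)}B\simeq0$ for all $l$.
\end{definition}

For each $R$ a relation takes finitely many values on $\Omega$, and the scalars acting on it can be rounded to a grid. So the sets considered below may be taken measurable.

We often use the following device. Tile $\R^d$ by translates of a box, indexed by $\Z^d$. For each $i$, fix by pigeonholing the index modulo $\lfloor\log R\rfloor$ of the tile containing $\pi_iz$. On the resulting substantial subset, points $\pi_iz$ and $\pi_iz'$ which are $O(1)$ tiles apart lie in the same tile. We call this \emph{separating the tiles}.

A field is \emph{nowhere null} on $\Omega$ if, for some fixed $t>0$, there is no $z\in\Omega$ at which all the $B_i(z)$ are $t$-small. It is \emph{almost null} if it is null outside a subset of measure $o(|\Omega|)$. Letting $t$ tend to zero slowly, we see that every field is either almost null, or nowhere null on a substantial subset.

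\begin{proposition}\label{vanish}
For $1\le w\le k^d$, every relation of weight $w$ is almost null.
\end{proposition}

This implies Theorem \ref{sublevel}. Indeed, after separating the cubes of the grid, a counterexample gives the nowhere null relation $B_i(x)(h)=\xi_i(x)\cdot h$ of weight $1$.

\begin{lemma}
Proposition \ref{vanish} holds for $w=k^d$.
\end{lemma}

\begin{proof}
It suffices to show that $B_0\simeq0$ on a substantial subset of any $\Omega$, since the argument can then be repeated for the other indices. For a substantial set of $z\in\Omega$, the set
\[
U=\{u:(\pi_0z-\gamma_0(u),u)\in\Omega\}
\]
is substantial. Fix such a $z$, and put $F=B_0(z)$ and $c_j=\gamma_0'-\gamma_j'$.

Let $u\in U$ and choose any $k$ slots. In \eqref{rel}, restrict the $j$th of these slots to $\ker p_j$, and restrict the remaining slots to $\R^d\times\{0\}$. The terms with $i\ge1$ become null. So $F$ becomes null when any $k$ slots are restricted to bounded multiples of $c_1(u),\dots,c_k(u)$.

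Using \eqref{vdc}, choose $u_1,\dots,u_d\in U$ one at a time so that all the matrices
\[
A_{\bm j}=(c_{j_1}(u_1),\dots,c_{j_d}(u_d)),\qquad\bm j\in\{1,\dots,k\}^d,
\]
have substantial determinant. Index the slots by $\bm j$, substitute $A_{\bm j}$ in slot $\bm j$, and expand by Lemma \ref{forms}(b). Each term selects one column $n(\bm j)$ in each slot.

We claim that for some $n$, the indices $j_n$ of the slots with $n(\bm j)=n$ take all $k$ values. Otherwise, choose a missing value $j_n$ for each $n$; the slot $(j_1,\dots,j_d)$ then gives a contradiction. So every term is null, and $F\simeq0$ by Lemma \ref{forms}(d).
\end{proof}

From now on we fix $w\ge1$ and assume Proposition \ref{vanish} in weight $w+1$.

\subsection{Differentiating a relation}
Let $r$ be a fixed negative power of $R$. For $h\in\R^d$ write $z+h=(x+h,u)$ and $\delta_hB(z)=B(z+rh)-B(z)$. If $B$ is a relation on $\Omega$, then $\delta_hB$ is a relation on $\Omega\cap(\Omega-rh)$ whenever this set is substantial. By Cauchy--Schwarz, that happens for a substantial set of $h$.

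A list $(V_1,\dots,V_j)$ of subspaces of $\R^d$ \emph{kills} $B$ if the following holds for a substantial set of $(z,h_1,\dots,h_j)$ with $h_a\in V_a$: all the points $z+r\sum\omega_ah_a$, $\omega\in\{0,1\}^j$, lie in $\Omega$, and $\delta_{h_1}\cdots\delta_{h_j}B(z)\simeq0$.

Tile $\R^d$ by cubes $Q$ of side $r$, with corners $x_Q$. A \emph{derivative of $B$ at scale $r$} on $\Omega$ is a field $L$ of weight $w+1$, constant on these cubes, such that $r_{(w+1)}L\simeq0$ and
\begin{equation}\label{deriv}
B_i(z)\simeq L_i(z)\big[(\pi_iz-x_Q)/r\big]\qquad(z\in\Omega,\ \pi_iz\in Q).
\end{equation}

\begin{lemma}\label{affine}
Suppose that $B$ is constant at scale $r^2$ and is killed by $(\R^d,\R^d)$. Then $B$ has a derivative $L$ at scale $r$ on a substantial subset. Each $L_i(z)[h]$ is a signed sum of $O(1)$ values of $B_i$ on $\Omega$.
\end{lemma}

\begin{proof}
For a substantial proportion of the pairs $(Q,u)$, Lemma \ref{bsg} applies to the function $y\mapsto B(x_Q+ry,u)$. Keep only well separated cubes $Q$. We obtain a substantial set $\Omega_1$ on which \eqref{deriv} holds with forms $L_{i,Q,u}$ that may depend on $u$.

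Fix $i$, and let $S_{Q,u}$ be the set of points $\pi_iz\in Q$ with $z=(x,u)\in\Omega_1$. By Cauchy--Schwarz,
\[
\sum_Q\iint|S_{Q,u}\cap S_{Q,u'}|\,du\,du'\gtrsim|\Omega_1|^2 .
\]
So we can choose $u'=u'(Q)$ for which the set of $z\in\Omega_1$ with $\pi_iz\in\bigcup_QS_{Q,u'(Q)}$ is substantial. On this set we may use $L_{i,Q,u'(Q)}$ for every $u$. Repeat for each $i$.
\end{proof}

By an \emph{identity} we mean a finite sum
\begin{equation}\label{ident}
\sum_\alpha A_\alpha^*B^\alpha_{i(\alpha)}(z)\simeq0\qquad(z\in\Omega).
\end{equation}
Here $A_\alpha^*$ substitutes in each slot $l$ a linear map $A^l_\alpha(u)$, bounded in $C^2$. Let $A_\alpha^{*l}$ be the same substitution with $A_\alpha^l$ replaced by its derivative in $u$. Below we write $i$ for $i(\alpha)$.

\begin{lemma}[Chain rule]\label{chain}
Let finitely many fields $B^\alpha$ have derivatives $L^\alpha$ at scale $r$ on $\Omega$. Suppose that, for all $l$ and $l'$, $r_{(l)}B^\alpha$ is constant at scale $r$ and $r_{(l)}r_{(l')}B^\alpha\simeq0$. Then there is a substantial subset on which, for every identity \eqref{ident}, the $(w+1)$-form
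\begin{equation}\label{chainform}
v=(y,t)\ \longmapsto\ \sum_\alpha\Big(A_\alpha^*L_i^\alpha(z)[p_iv]+\sum_{l=1}^w(rt)_{(l)}A_\alpha^{*l}B_i^\alpha(z)\Big)
\end{equation}
is null.
\end{lemma}

\begin{proof}
Separate the $r$-cubes. Then keep those $z$ for which $z'=z+rv$ lies in $\Omega$ for a substantial set of $v\in\R^{d+1}$. Fix such a $z$.

We have $\pi_iz'-\pi_iz=rp_iv+O(r^2)$. So by \eqref{deriv}, $B_i^\alpha(z')$ differs from $B_i^\alpha(z)+L_i^\alpha(z)[p_iv]$ by a thin family. Taylor's formula, Lemma \ref{forms}(b) and the hypotheses give
\[
A_\alpha(u+rt)^*B_i^\alpha(z')\simeq A_\alpha(u)^*B_i^\alpha(z')+\sum_l(rt)_{(l)}A_\alpha(u)^{*l}B_i^\alpha(z).
\]
Subtract \eqref{ident} at $z$ from \eqref{ident} at $z'$. This shows that \eqref{chainform} is thin on a substantial set of $v$, and Lemma \ref{forms}(c) applies.
\end{proof}

\begin{lemma}\label{constant}
Let $B$ be a relation of weight $w$ with $r_{(l)}B\simeq0$ for all $l$. Then $B$ is constant at scale $r$ on a substantial subset.
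\end{lemma}

\begin{proof}
By induction along the scales $r^{2^n}$, we may assume that $B$ is constant at scale $r^2$. The following three steps apply to every relation with these properties, and so also to differences of $B$.

\smallskip\noindent\emph{Step 1. If $(V)$ kills $B$, then on a substantial subset}
\begin{equation}\label{along}
B_i(z)\simeq B_i(z')\quad\text{whenever }\pi_iz-\pi_iz'=ry+O(r^2)\text{ with }y\in V\text{ bounded.}
\end{equation}
Tile $\R^d$ by plates with sides $r$ along $V$ and $r^2$ across $V$. Cut the plates into cells of side $r^2$. For a substantial set of $z$ and every $i$, the form $B_i(z)$ agrees, modulo null forms, with the values of $B_i$ on $\pi_i\Omega$ in a substantial proportion of the cells of a fixed dilate of the plate containing $\pi_iz$. For each $i$ and each plate, choose one cell of the dilated plate independently at random. For some outcome, a substantial set of $z$ agree with all $k+1$ of their chosen cells. Separating the plates gives \eqref{along}.

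\smallskip\noindent\emph{Step 2. If $(\R^d,\R^d)$ kills $B$, so does $(\R^d)$.}
Take a derivative $L$ from Lemma \ref{affine}, and apply Lemma \ref{chain} to \eqref{rel}. Since $r_{(l)}B\simeq0$, the result says that $L$ is a relation of weight $w+1$. Hence $L$ is almost null. By \eqref{deriv}, on a substantial subset the values of $B_i$ in each $r$-cube form a thin family. Number the classes of each family, fix the $k+1$ class numbers of $z$ by pigeonholing, and separate the cubes. Now $B$ is constant at scale $r$, so $(\R^d)$ kills it.

\smallskip\noindent\emph{Step 3. If $(V)$ kills $B$ and $V\ne\R^d$, then $B$ is killed by a list of subspaces of dimension $\dim V+1$.}
We may assume \eqref{along}. Restricting all slots in \eqref{rel} to $\R^d\times\{0\}$ gives $\sum_iB_i(z)\simeq0$. Use the coordinates $(\pi_0z,u)$, and put $c_j=\gamma_0'-\gamma_j'$. Let $S_{u'}\subset\R^d$ be the slice of $\Omega$ at height $u'$. For a substantial set of $u'$, the set $\{z\in\Omega:\pi_0z\in S_{u'}\}$ is substantial. It therefore has substantial density in a substantial proportion of the boxes of side $r$.

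Consider such a box, and let $u$ be any height in it. By $k$ applications of Cauchy--Schwarz, our set contains a substantial family of parallelepipeds in the box with edges
\[
r\,(y_j+t_jc_j(u),\ t_j),\qquad y_j\in V,\quad1\le j\le k .
\]
Along the $j$th edge, $\pi_j$ changes by $ry_j+O(r^2)$. Take the alternating sum of $\sum_iB_i\simeq0$ over the vertices. By \eqref{along}, the terms with $i\ge1$ cancel. What remains is
\[
\delta_{h_1}\cdots\delta_{h_k}B_0\simeq0,\qquad h_j=y_j+t_jc_j(u),
\]
on a parallelepiped whose vertices lie in $S_{u'}$.

Now let $u'$ vary. By \eqref{vdc} we may assume that each $\operatorname{dist}(c_j(u),V)$ is substantial. We conclude that, for a substantial set of $u$, the list $(V+\R c_j(u))_{j=1}^k$ kills the component $B_0$. Fix one such $u$. Apply the same argument to component $1$ of the relations $\delta_{h_1}\cdots\delta_{h_k}B$, on the sets where component $0$ is null. By Fubini's theorem, one new list works for a substantial set of $(h_1,\dots,h_k)$. Continue through all the components and concatenate the lists.

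\smallskip
Finally we prove, by downward induction on $\dim V$, that $(\R^d)$ kills $B$ whenever $(V)$ does. Take the list from Step 3. Fix all the increments but one, and apply the inductive hypothesis to the corresponding difference of $B$. In this way we replace the members of the list, one at a time, by $\R^d$. Step 2, used in the same way, shortens the list to $(\R^d)$.

The list $(\{0\})$ kills $B$ trivially, so $(\R^d)$ kills $B$. Step 1 completes the proof.
\end{proof}

Fix a negative power $\rho$ of $R$, to be chosen in the next subsection. For a vector $\theta$ of $w$ nonnegative exponents, write $\rho^\theta=\prod_l(\rho^{\theta_l})_{(l)}$ and $|\theta|=\sum\theta_l$. A relation has \emph{depth at most $n$} if $\rho^\theta B\simeq0$ for all integer vectors $\theta\ge0$ with $|\theta|=n$.

\begin{lemma}\label{diff}
Let $B$ be a relation of weight $w$ and depth at most $2n$, and let $r=\rho^n$. On a substantial subset, $B$ has a derivative $L$ at scale $r$, the hypotheses of Lemma \ref{chain} hold, and $\rho^\theta L\simeq0$ for all integer vectors $\theta\ge0$ with $|\theta|=n$.
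\end{lemma}

\begin{proof}
By Lemma \ref{constant}, we may assume that $B$ is constant at scale $r^2$, and that $\rho^\theta B$ is constant at scale $r$ whenever $|\theta|=n$. In particular $r_{(l)}\delta_hB\simeq0$ for bounded $h$. Applying Lemma \ref{constant} to the relations $\delta_hB$, we see that $(\R^d,\R^d)$ kills $B$. Lemma \ref{affine} provides $L$. On each cube in which $\pi_i\Omega$ has substantial density, \eqref{deriv} and Lemma \ref{forms}(c) give $\rho^\theta L_i\simeq0$.
\end{proof}

\subsection{The inductive step}
The derivative $L$ is approximately additive in its last slot, but it need not be linear there. We now extract a linear part from it.

Say that slots $a$ and $b$ of a relation are \emph{tied} if $c_{(a)}B\simeq c_{(b)}B$ on $\Omega$ for all bounded $c$. We first observe:
\begin{equation}\label{tie}
\begin{gathered}
\text{if $(c_{(a)}-c_{(b)})B$ is almost null for every $c\in[0,1]$,}\\
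\text{then $a$ and $b$ are tied on a substantial subset.}
\end{gathered}
\end{equation}
Indeed, by Fubini's theorem, for most $z$ the expression is null for a set of $c\in[0,1]$ of measure $1-o(1)$. Every element of $[0,\frac12]$ is a difference of two such $c$, and the expression is additive in $c$ by Lemma \ref{forms}(b).

Suppose that Proposition \ref{vanish} fails in weight $w$.

\smallskip\noindent\emph{Step 1. Choice of the relation.}
Among the nowhere null relations of weight $w$, choose $B$ with as many tied pairs of slots as possible. Let $e$ be the supremum of $|\theta|$ over the fixed vectors $\theta\ge0$ for which $\prod_l(R^{-\theta_l})_{(l)}B$ is nowhere null on a substantial subset.

The number $e$ is finite, by the definition of a relation. It is also positive. Otherwise $(R^{-t})_{(1)}B$ would be almost null for every fixed $t>0$, hence for some $t=o(1)$, contrary to Lemma \ref{forms}(d).

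Take such a $\theta$ with $|\theta|$ close to $e$. Rename the slots so that $\theta_1$ is its largest entry. This is only a matter of notation, since Lemma \ref{forms}(e) and (f) hold, with the same proofs, for any of the original $w$ slots in place of the first. Put
\[
\epsilon=\theta_1/(2^M-\tfrac12),\qquad\rho=R^{-\epsilon}.
\]
If $|\theta|$ is close enough to $e$, then $|\theta|+\epsilon/2>e$. Replace $B$ by $\prod_{l\ne1}(R^{-\theta_l})_{(l)}B$. On a substantial set, $B$ now has depth at most $2^M$, while $(\rho^{2^M-1/2})_{(1)}B$ is nowhere null.

Let $\mathcal C$ be the set of slots tied to slot $1$, including $1$ itself. Let $l\notin\mathcal C$, and let $B'$ be any nowhere null relation having all the ties of $B$. By \eqref{tie} and the maximality of $B$, there is $c\in[0,1]$ for which $(c_{(1)}-c_{(l)})B'$ is nowhere null on a substantial subset. Using this repeatedly, we find $c^{jl}\in[0,1]$ such that, on a substantial set,
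\begin{equation}\label{survive}
(\rho^{2^M-1/2})_{(1)}\,q_1\cdots q_MB\ \text{ is nowhere null},\qquad q_j=\prod_{l\notin\mathcal C}\big(c^{jl}_{(1)}-c^{jl}_{(l)}\big).
\end{equation}

\smallskip\noindent\emph{Step 2. Linear derivatives.}
Fix a stage $j\in\{1,\dots,M\}$, and put
\[
n=2^{M-j},\qquad r=\rho^n,\qquad a=\rho^{1/(2M)},\qquad P=\prod_{l\notin\mathcal C}\big(c^{jl}_{(w+1)}-c^{jl}_{(l)}\big).
\]
Let $Y$ be a relation of weight $w$ and depth at most $2n$ in which the slots of $\mathcal C$ are tied. Let $L$ be its derivative from Lemma \ref{diff}. From here on we pass to substantial subsets without comment; this happens finitely many times.

On the term with index $l$ in \eqref{chainform}, the operators $c_{(w+1)}$ and $c_{(l)}$ act identically. So $P$ annihilates that term if $l\notin\mathcal C$. If $l\in\mathcal C$, then modulo null forms $c_{(w+1)}$ acts on it as $c_{(1)}$, and $P$ acts on it as $q_j$.

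Apply this to the identity \eqref{rel} for $Y$. It shows that $(c_{(w+1)}-c_{(1)})PL$ is a relation of weight $w+1$ for every $c\in[0,1]$, and is therefore almost null. By the argument for \eqref{tie}, and by Lemma \ref{forms}(f), there are fields $\partial_1Y,\dots,\partial_dY$ of weight $w$, constant on $r$-cubes, with
\[
a_{(1)}PL\simeq\Big(h\mapsto\sum_{\nu=1}^d(h^\nu)_{(1)}\partial_\nu Y\Big).
\]
We also set $\partial_0Y=(ar)_{(1)}q_jY$.

Now take any identity $\sum_\alpha A_\alpha^*Y_i^\alpha\simeq0$ among finitely many such relations. Apply $a_{(1)}P$ to \eqref{chainform}, restrict $v$ to each coordinate axis, and use Lemma \ref{forms}(e). We obtain
\begin{gather}
\sum_\alpha A_\alpha^*\,\partial_\mu Y_i^\alpha\simeq0\qquad(0\le\mu\le d),\label{ruleT}\\
\sum_\alpha\Big(\sum_{l\in\mathcal C}A_\alpha^{*l}\,\partial_0Y_i^\alpha+\sum_{\nu=1}^d(\gamma'_{i\nu})_{(1)}A_\alpha^*\,\partial_\nu Y_i^\alpha\Big)\simeq0,\label{ruleU}
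\end{gather}
where $\gamma'_{i\nu}$ are the coordinates of $\gamma_i'$. The case $\mu=0$ of \eqref{ruleT} is immediate from the definition of $\partial_0$.

By \eqref{ruleT}, each $\partial_\mu Y$ is a relation in which the slots of $\mathcal C$ are tied. It has depth at most $n$: for $\mu=0$ because of the factor $r$, and for $\mu\ge1$ by Lemmas \ref{diff} and \ref{forms}(e). We can therefore start from $B$ and carry out all $M$ stages. After stage $j$ we have relations $\partial_{\mu_j}\cdots\partial_{\mu_1}B$.

\smallskip\noindent\emph{Step 3. Symmetry.}
For relations $Y^0,\dots,Y^d$, put
\[
\mathcal J(Y^0,\dots,Y^d)=\sum_i\Big(\sum_{l\in\mathcal C}p_i^{*l}Y_i^0+\sum_{\nu=1}^d(\gamma'_{i\nu})_{(1)}p_i^*Y_i^\nu\Big).
\]
If $\mathcal J(0,Y^1,\dots,Y^d)\simeq0$, then $h\mapsto\sum_\nu(h^\nu)_{(1)}Y^\nu$ is a relation of weight $w+1$, so the $Y^\nu$ are almost null. Thus a solution of $\mathcal J\simeq0$ is determined by its first entry.

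Let $\partial$ and $\partial'$ belong to consecutive stages, and put $Y^\mu=\partial_\mu Y$. Applying \eqref{ruleU} to \eqref{rel} gives $\mathcal J(Y^0,\dots,Y^d)\simeq0$. By \eqref{ruleT} and \eqref{ruleU} respectively,
\[
\mathcal J(\partial'_\mu Y^0,\dots,\partial'_\mu Y^d)\simeq0,\qquad\mathcal J(\partial'_0Y^\mu,\dots,\partial'_dY^\mu)\simeq0 .
\]
For $\mu=0$ the first entries agree, so $\partial_0'Y^\nu\simeq\partial'_\nu Y^0$ for all $\nu$. Hence the first entries agree for every $\mu$, and $\partial'_\mu Y^\nu\simeq\partial'_\nu Y^\mu$. By \eqref{ruleT}, these identities persist at later stages.

It follows that $\partial_{\mu_j}\cdots\partial_{\mu_1}B$ is symmetric in its indices, modulo null forms. We denote it by $B^{j,\alpha}$, where the multi-index $\alpha$ counts the occurrences of $1,\dots,d$.

\smallskip\noindent\emph{Step 4. Elimination.}
Let $\bm g=(g_0,\dots,g_k)$, where each $g_i=\sum_{|\alpha|\le j}g_{i\alpha}(u)X^\alpha$ is a polynomial in $X=(X_1,\dots,X_d)$ with $\R^d$-valued analytic coefficients. Regard each coefficient as a linear map $\R\to\R^d$. Say that $\bm g$ \emph{holds at stage $j$} if
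\[
\sum_{i,\alpha}(g_{i\alpha})_{(1)}B_i^{j,\alpha}\simeq0 .
\]
This property is preserved by linear combinations with analytic coefficients. By \eqref{rel}, with the other slots restricted to $\R^d\times\{0\}$, the tuples
\begin{equation}\label{gens}
\bm g^0=(\gamma_0',\dots,\gamma_k'),\qquad\bm g^\nu=(e_\nu,\dots,e_\nu)\quad(1\le\nu\le d)
\end{equation}
hold at stage $0$. By \eqref{ruleT} and \eqref{ruleU}, if $\bm g$ holds at stage $j$, then $\bm g$, $X_\nu\bm g$ and
\begin{equation}\label{nabla}
\nabla\bm g=\big(g_i'+(\gamma_i'\cdot X)g_i\big)_{i=0}^k
\end{equation}
hold at stage $j+1$.

Lemma \ref{elim} now gives $D(u)_{(1)}B^{M,0}\simeq0$. By \eqref{vdc} and Lemma \ref{forms}(d), $B^{M,0}\simeq0$ on a substantial subset. But
\[
B^{M,0}=(\rho^{2^M-1/2})_{(1)}\,q_1\cdots q_MB,
\]
which contradicts \eqref{survive}. This proves Proposition \ref{vanish}, and with it Theorem \ref{sublevel}. \qed

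\subsection{Useful lemmas}
The first lemma is a version of the Balog--Szemer\'edi--Gowers theorem. We give the argument because our equalities hold only modulo null forms.

\begin{lemma}\label{bsg}
Let $r$ be a fixed negative power of $R$, and let $S\subset\R^d$ be bounded. Let $\Phi(y)$, $y\in S$, be a tuple of $w$-forms with $\Phi(y)\simeq\Phi(y')$ whenever $y-y'=O(r)$. Suppose that
\[
\Phi(y+h)-\Phi(y)\simeq\Phi(y'+h)-\Phi(y')
\]
for a substantial set of $(y,y',h)$ with all four points in $S$. Then there is a tuple $L$ of $(w+1)$-forms such that $r_{(w+1)}L\simeq0$ and $L[y]\simeq\Phi(y)$ on a substantial subset of $S$. Each $L[y]$ is a signed sum of $O(1)$ values of $\Phi$.
\end{lemma}

\begin{proof}
We use a counting principle. Suppose that each member of a family is $\simeq\Psi(\omega)$ for a substantial proportion of the parameters $\omega$, where $\Psi$ is one fixed function. Then the family is thin. To see this, take a maximal subfamily whose sets of parameters are disjoint.

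Delete from $S$ the $r$-cubes in which its density is below a suitable substantial threshold. The hypothesis survives. For each $h$ choose a nearly optimal $y'$. This gives a function $\varphi$ with $\Phi(b)-\Phi(a)\simeq\varphi(b-a)$ for a substantial set of pairs $(a,b)$. Restrict $a$ and $b$ to two suitable cosets of $r\Z^d$. We get a finite bipartite graph of substantial density, and from now on we use normalized counting measure.

A bipartite graph of density $\delta$ has vertex subsets of relative size $\gtrsim\delta$, one on each side, such that any two vertices from opposite subsets are joined by a proportion $\gtrsim\delta^{O(1)}$ of the possible paths of length three \cite[Corollary 6.20]{TV}. So there is a substantial set $A$ on one side, any two points of which are joined by a substantial proportion of the walks of length six. Along such a walk,
\[
\Phi(a')-\Phi(a)\simeq\sum_{j=1}^6\pm\varphi(g_j),\qquad\sum_{j=1}^6\pm g_j=a'-a .
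\]
By the counting principle, $\{\Phi(a')-\Phi(a):a,a'\in A,\ a'-a=g\}$ is thin for each $g$. List representatives of its classes as $\theta_i(g)$, with $i\le R^{o(1)}$. By pigeonholing, there are one function $\theta=\theta_i$ and a substantial set $H$ such that each $h\in H$ satisfies
\begin{equation}\label{popular}
\theta(h)\simeq\Phi(a+h)-\Phi(a)\quad\text{for a substantial set of }a\in A\cap(A-h).
\end{equation}

Fix $n$, a choice of signs, and $g$. We claim that the sums $\sum_{j=1}^n\pm\theta(h_j)$, with $h_j\in H$ and $\sum\pm h_j=g$, form a thin family. By \eqref{popular}, $\pm\theta(h_j)\simeq\Phi(a_j')-\Phi(a_j)$ with $a_j'=a_j\pm h_j$, for a substantial set of $a_j$. Regroup the sum cyclically:
\[
\sum_j\big(\Phi(a_j')-\Phi(a_{j+1})\big)\simeq\sum_j\theta_{i_j}(g_j),\qquad g_j=a_j'-a_{j+1},\qquad\sum_jg_j=g .
\]
The tuples $(g_1,\dots,g_{n-1})$ which arise form a substantial set, and there are $R^{o(1)}$ choices of the $i_j$. The claim follows from the counting principle.

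Take a maximal set $X\subset r\Z^d$ for which the translates $x+H$ are disjoint. A bounded region contains $R^{o(1)}$ points of $X$. Write each $y\in r\Z^d$ as $x+h-h'$, with $x\in X$ and $h,h'\in H$, and put $L_0[y]=\theta(h)-\theta(h')$. By the claim, $L_0[y+y']-L_0[y]-L_0[y']$ is thin on bounded sets, and $L_0[h]-\theta(h)$ is thin on $H$.

Fix $a_0$ so that \eqref{popular} holds with $a=a_0$ for a substantial set of $h\in H$. On a substantial subset of these $h$, the difference $\Phi(a_0+h)-L_0[h]$ is constant modulo null forms. On the $r$-cube containing $a_0+h$, for each $h\in r\Z^d$, define $L$ to be $L_0[h]$ plus this constant. This $L$ has the required properties, since $S$ has substantial density in every $r$-cube that it meets.
\end{proof}

\begin{lemma}\label{elim}
Let $\gamma$ be admissible, and define $\bm g^\mu$ and $\nabla$ by \eqref{gens} and \eqref{nabla}. There are $M\ge1$ and an analytic function $D\not\equiv0$ on $I\times T$ with the following property. For every standard basis vector $\bm e$ of $\R^{d(k+1)}$, the vector $D\bm e$ is a linear combination of the $X^\alpha\nabla^n\bm g^\mu$, $|\alpha|+n\le M$, with coefficients analytic on $I\times T$.
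\end{lemma}

\begin{proof}
Let $\mathcal A$ be the ring generated over $\Q$ by the $u$-derivatives of the coordinates of $\gamma$. It is a countable integral domain. So there is a point $(u_0,\tau_0)$ at which no nonzero element of $\mathcal A$ vanishes, and evaluation there embeds the fraction field of $\mathcal A$ in $\C$. Solvability of a linear system is unaffected by field extension, and we may clear denominators. It therefore suffices to show that the evaluated vectors $\nabla^n\bm g^\mu$ generate the module $\C[X]^{d(k+1)}$.

Suppose they do not. By the Nullstellensatz, there are $\lambda\in\C^d$ and $b_i\in\C^d$, with the $b_i$ not all zero, such that $\sum_ib_i\cdot(\nabla^n\bm g^\mu)_i$ vanishes at $X=\lambda$ for all $n$ and $\mu$. These numbers are the derivatives at $u_0$ of the functions
\[
\sum_ib_i\cdot g_i^\mu(u)\,e^{\lambda\cdot(\gamma_i(u)-\gamma_i(u_0))},
\]
which therefore vanish identically. If $\lambda=0$, the case $\mu=0$ puts $\gamma(\cdot,\tau_0)$ in a hyperplane, which is excluded.

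If $\lambda\ne0$, the cases $\mu\ge1$ give a linear dependence among the functions $e^{\varphi_i}$, where $\varphi_i=\lambda\cdot\gamma_i$. The $\varphi_i$ are algebraic, and their differences are nonconstant by admissibility. Take a shortest dependence with algebraic functions as coefficients, divide by one of its terms, and differentiate. By minimality, some $e^{\varphi_i-\varphi_j}$ with $i\ne j$ is algebraic. This is impossible, because $\varphi_i-\varphi_j$ has a pole on its compact Riemann surface.
\end{proof}

\section{Proof of Theorem \ref{main}(ii)}\label{secneg}

We use the following consequence of \cite[Theorem 1]{Yav}; see also \cite{Mat}. Given countably many nonzero linear functions $\psi_j:(\R^d)^{n_j}\to\R$ with $n_j\ge2$, there is a compact $E\subset\R^d$ of dimension $d$ such that no $\psi_j$ vanishes on a tuple of distinct points of $E$.

Suppose that $G$ is not free in $\R^d$. By the semialgebraic version of Sard's theorem, the image under $F_G$ of the nonregular tuples has dimension less than the maximal rank of $DF_G$. Regular tuples are dense. So there is a countable dense set $\mathcal T_G\subset F_G(\R^{d(k+1)})$ over which every tuple is regular.

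Since $G$ is not free, each fiber over $\mathcal T_G$ lies locally in a hyperplane. By \eqref{homog}, this hyperplane passes through the origin. Hence $F_G^{-1}(\mathcal T_G)$ is covered by the kernels of countably many nonzero linear functions. There are countably many graphs, so a single set $E$ of dimension $d$ avoids all these equations. For this set, $\Delta^*(G,E)$ omits the vector $(\sqrt{t_{ij}})$ for every $t\in\mathcal T_G$. This proves Theorem \ref{main}(ii).

It remains to prove (b)$\Rightarrow$(c) in Theorem \ref{plane}. Suppose that (c) fails. Take a minimal set of $j\ge3$ vertices spanning at least $2j-3$ edges, and keep exactly $2j-3$ of these edges. The result is a Laman graph $H$. Its regular frameworks flex only by rigid motions, and these preserve a nontrivial complex linear equation among any three vertices. So $H$ is not free in $\R^2$.

The tuples with a repeated point form a translation-invariant set of dimension $2j-2$, so their image under $F_H$ has dimension at most $2j-4$. We may therefore choose $\mathcal T_H$ disjoint from this image. Then $\Delta(H,E)$ has empty interior. It is a coordinate projection of $\Delta(G,E)$, so $\Delta(G,E)$ has empty interior as well. \qed

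\end{document}
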